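\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ts}{\mathsf t}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\poe}{\mathrm{poe}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
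\newcommand{\Lam}{\mathcal P_2^{lam}}
\newcommand{\Tor}{\Gamma\text{-}\mathcal Tor}
\newcommand{\Bun}{2\text{-}\mathcal Bun_\Gamma}
\newcommand{\Con}{\mathcal Con}
\newcommand{\Fun}{\mathcal Fun}

\title{Parallel transport in principal 2-bundles\\ without fake-flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the parallel transport along surfaces for a class of connections on principal 2-bundles that contains all fake-flat and all adjusted connections. We prove that it is an equivalence onto a bicategory of smooth functors. Source and target of these functors satisfy the interchange law only partially, and we show that this cannot be avoided. For smoothly separable Lie 2-groups of finite dimension we determine exactly which connections have a surface transport: those whose fake-curvature acts trivially on the kernel of the crossed module.
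\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a strict Lie 2-group with crossed module $\ts:H\to G$, and let $\cP$ be a principal $\Gamma$-2-bundle with connection over a manifold $M$. Waldorf \cite{W2} constructed for every path $\gamma:x\to y$ an equivariant anafunctor $F_\gamma:\cP_x\to\cP_y$. Assuming that the connection is fake-flat, he also constructed a transformation $\varphi_\Sigma:F_\gamma\Rightarrow F_{\gamma'}$ for every bigon, i.e.\ for every fixed-ends homotopy $\Sigma:\gamma\Rightarrow\gamma'$. His main theorem states that these data define a 2-functor
\begin{equation}\label{eq:waldorf}
\tra:\Bun^{\nabla_{ff}}(M)\to\mathrm{Trans}_\Gamma(M,\Tor)
\end{equation}
into the transport 2-functors of Schreiber and Waldorf \cite{SW13}, which are certain 2-functors from the path 2-groupoid $\cP_2(M)$ to $\Gamma$-torsors. He announced that \eqref{eq:waldorf} is an equivalence. In this article we remove the assumption of fake-flatness, and we prove the equivalence in the resulting generality.

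Fake-flatness is a severe restriction. For $H=1$ it says that an ordinary connection is flat, and for the string 2-group it forces the underlying spin connection to be flat. On the side of differential forms the remedy is an \emph{adjustment} of $\Gamma$ \cite{RSW,LW}, and there is a global theory of adjusted connections \cite{W3}. Less is known about parallel transport. Kim and Saemann \cite{KS} describe an adjusted transport over a contractible patch, mainly for the string 2-group, as a 3-functor with values in an inner automorphism 3-group. To our knowledge there is neither a global construction nor an equivalence theorem for adjusted connections. That the latter requires a new notion of parallel transport is pointed out in \cite[Remark 2.3.13]{W3}. The equivalence theorems of \cite{SW11,SW13,Voo} all concern fake-flat connections.

Our construction has three ingredients.
\begin{enumerate}[(1)]
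\item A \emph{curving module} is a $G$-module $V\supseteq\h$ with a map $\partial:V\to\g$ that extends $\ts_*$ and satisfies one Peiffer-type identity. A \emph{$V$-connection} is defined like a fake-flat connection, except that its 2-form takes values in $V$. The choice $V=\h$ gives the fake-flat connections. An adjustment turns $\h\oplus\g$ into a curving module, and this gives the adjusted connections.
\item A curving module determines an \emph{enlargement} $\Tor_V$ of $\Tor$. It has additional 2-cells, and the interchange law is required only if one of the two cells belongs to $\Tor$. It depends neither on $M$ nor on a connection, and $\Tor_\h=\Tor$.
\item We replace $\cP_2(M)$ by a version $\Lam(M)$, in which bigons are identified only along \emph{laminated} thin homotopies. A functor on $\Lam(M)$ is called \emph{smooth} if it is smooth on families of paths with fixed end points (Definition \ref{def:smooth}). No local trivializations or descent data enter this notion.
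\end{enumerate}
Our main result is the following.

\begin{maintheorem}\label{A}
Let $\Gamma$ be a Lie 2-group and let $V$ be a curving module.
\begin{enumerate}[(a)]
\item For every principal $\Gamma$-2-bundle $\cP$ with $V$-connection, the assignments $x\mapsto\cP_x$ and $\gamma\mapsto F_\gamma$ extend canonically to a smooth functor $\tra_\cP:\Lam(M)\to\Tor_V$.
\item The assignment $\cP\mapsto\tra_\cP$ extends to an equivalence of bicategories
\[
\tra:\Bun^V(M)\to\Fun^\infty(\Lam(M),\Tor_V).
\]
The right hand side consists of the smooth functors and of \emph{all} pseudonatural transformations and modifications between them.
\item For $V=\h$ this is the 2-functor \eqref{eq:waldorf}. In particular, \eqref{eq:waldorf} is an equivalence.
\end{enumerate}
\end{maintheorem}

Theorem \ref{A} is proved as Theorems \ref{th:functor}, \ref{th:equiv} and \ref{th:back}. In Appendix \ref{app} we extend (a) and (b) to regular Fr\'echet Lie 2-groups, which covers adjusted connections for the string 2-group.

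Two further results show that neither the hypothesis nor the form of the conclusion is an artifact of the method. By a \emph{surface transport} for $\cP$ we mean any functor $T$ from $\Lam(M)$ to any enlargement of $\Tor$, such that $T(x)=\cP_x$ and $T(\gamma)\cong F_\gamma$ in $\Tor$. Let $\n\subseteq\g$ be the Lie algebra of the subgroup of $G$ that acts trivially on $\ker\ts$.

\begin{maintheorem}\label{B}
Suppose $\Gamma$ is finite-dimensional and smoothly separable, i.e.\ $\ts(H)$ is closed. For an arbitrary connection on a principal $\Gamma$-2-bundle the following are equivalent:
\begin{enumerate}[(i)]
\item Its fake-curvature takes values in $\n$.
\item Its 1-forms are those of a $V$-connection, for some curving module $V$.
\item It has a surface transport.
\end{enumerate}
\end{maintheorem}

If $G$ acts trivially on $\ker\ts$, then (i) is empty. In that case every connection has a surface transport, whether or not $\Gamma$ has an adjustment. The module $V$ that we construct is in general infinite-dimensional.

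One would like to keep $\cP_2(M)$ and an honest bicategory containing $\Tor$. This is impossible, even for adjusted connections and without any smoothness requirement.

\begin{maintheorem}\label{C}
Let $\Gamma$ be the categorical circle of Example \ref{ex:modules} (c). Every connection on a principal $\Gamma$-2-bundle has a surface transport. It has one that factors through $\cP_2(M)$ if and only if its fake-curvature vanishes.
\end{maintheorem}

Several of our tools have precedents. The 1-form on path space is the usual one, see e.g.\ \cite{BS,SW11}. Local surface holonomies without interchange law appear in \cite{BS,FM}, and laminated homotopies are due to Faria Martins and Picken \cite{FMP}, whose definition we vary slightly. Enlargements are modelled on premonoidal categories and their central morphisms \cite{PR}. A relation between adjustments and Leibniz-type structures is described in \cite{BKS}. The reconstruction of a connection from loops at one point goes back to Barrett \cite{Bar}, and for abelian gerbes to Mackaay and Picken \cite{MP}.

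In Section \ref{sec:conn} we introduce $V$-connections, and in Section \ref{sec:enl} the source and the target of the transport functors. Section \ref{sec:pt} contains the construction of the parallel transport, and Section \ref{sec:equiv} the proof of the equivalence. In Section \ref{sec:back} we return to fake-flat connections, and in Section \ref{sec:range} we prove Theorems \ref{B} and \ref{C}.

\section{Connections with values in a curving module}\label{sec:conn}

We follow the conventions of \cite{W2}. The crossed module of $\Gamma$ is $(G,H,\ts,\alpha)$, and $(h,g)\in H\rtimes G$ is a morphism from $g$ to $\ts(h)g$. Until the appendix, $G$ and $H$ are finite-dimensional and second countable. A dot denotes any of the linear actions of $G$ and $\g$, and $\bar\theta$ is the right-invariant Maurer--Cartan form. The wedge product with a $\g$-valued 1-form $a$ is formed using the action. Thus $(a\wedge\omega)(\xi,\zeta)=a(\xi)\cdot\omega(\zeta)-a(\zeta)\cdot\omega(\xi)$ for a 1-form $\omega$. We write
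\[
K_a:=\dd a+\tfrac12[a\wedge a]\quad\text{and}\quad D_a\phi:=\dd\phi+\tfrac12[\phi\wedge\phi]+a\wedge\phi
\]
for $\h$-valued $\phi$. The curvature of the $(\h\rtimes\g)$-valued 1-form $(\phi,a)$ is then $(D_a\phi,K_a)$. The path-ordered exponential $\poe_a(\gamma)$ is the value $g(1)$ of the solution of $\dot gg^{-1}=-a(\dot\gamma)$, $g(0)=1$.

\subsection{Curving modules}

For $h\in H$ let $c_h:\g\to\h$ be the differential at $1$ of the map $g\mapsto h\,\alpha(g,h^{-1})$. For $y\in\h$ and $X\in\g$ we have
\begin{equation}\label{eq:c}
\Ad_{(h,1)}(y,X)=(\Ad_hy+c_h(X),X),\quad c_h(\ts_*y)=\Ad_hy-y,\quad g\cdot c_h(X)=c_{\alpha(g,h)}(g\cdot X).
\end{equation}

\begin{definition}
A \emph{curving module} is a complete locally convex space $V$ with a smooth linear $G$-action that contains $\h$ as a submodule, together with a continuous, linear, $G$-equivariant extension $\partial:V\to\g$ of $\ts_*$, such that
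\begin{equation}\label{eq:P}
\ts(h)\cdot v=v+c_h(\partial v)\qquad\text{for all }h\in H,\ v\in V.
\end{equation}
\end{definition}

Differentiating \eqref{eq:P} gives
\begin{equation}\label{eq:Pinf}
\ts_*(y)\cdot v=-\partial v\cdot y\qquad\text{for all }y\in\h,\ v\in V.
\end{equation}
We fix a continuous linear projection $j:V\to\h$. It is not equivariant, and it is only used in proofs.

\begin{example}\label{ex:modules}
\begin{enumerate}[(a)]
\item $V=\h$ is a curving module for every $\Gamma$, by \eqref{eq:c}.
\item An \emph{adjustment} \cite{RSW} is a smooth map $\kappa:G\times\g\to\h$, linear in $\g$, such that
\[
\kappa(g_2g_1,X)=g_2\cdot\kappa(g_1,X)+\kappa\big(g_2,g_1\cdot X-\ts_*\kappa(g_1,X)\big)\quad\text{and}\quad\kappa(\ts(h),X)=c_h(X).
\]
We equip $V_\kappa:=\h\oplus\g$ with
\[
\partial(y,X):=\ts_*y+X\quad\text{and}\quad g\cdot(y,X):=\big(g\cdot y+\kappa(g,X),\ g\cdot X-\ts_*\kappa(g,X)\big).
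\]
The two conditions on $\kappa$ say precisely that this is an action and that \eqref{eq:P} holds.
\item The \emph{categorical circle} has $G=\R$, $H=\mathbb Z\times\R/\mathbb Z$, $\ts(l,z)=l$ and $\alpha(x,(l,z))=(l,z+xl)$. Here $c_{(l,z)}(X)=-lX$, and $\kappa(x,X)=-xX$ is an adjustment.
\end{enumerate}
\end{example}

\subsection{Gauge transformations}

For a manifold $S$, possibly with corners, we define a strict 2-groupoid $\cC_V(S)$. Its objects are the forms $a\in\Omega^1(S,\g)$. A 1-morphism $m=(g,\omega):a\to a'$ consists of a smooth map $g:S\to G$ and a form $\omega\in\Omega^1(S,V)$ such that
\[
a'+\partial\omega=g\cdot a-g^*\bar\theta .
\]
The composition is $(g_2,\omega_2)\circ(g_1,\omega_1):=(g_2g_1,\omega_2+g_2\cdot\omega_1)$. A smooth map $k:S\to H$ defines an automorphism
\[
\hat k:=\big(\ts(k),\ c_k(a)-k^*\bar\theta\big)
\]
of each object $a$, and $k\mapsto\hat k$ is a homomorphism. The 2-morphisms are the smooth maps $k$, regarded as going from $m$ to $\hat k\circ m$. They are composed pointwise, as in the one-object 2-groupoid $B\Gamma$. This is consistent by Lemma \ref{lem:alg} (a) below.

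A \emph{$V$-connection} on $S$ is a pair $(a,b)\in\Omega^1(S,\g)\times\Omega^2(S,V)$ with $\partial b=K_a$. The \emph{curvature} of $m:a\to a'$ with respect to $V$-connections $(a,b)$ and $(a',b')$ is
\[
\curv(m):=b'-g\cdot b+\dd\omega+a'\wedge\omega+\tfrac12\,\partial\omega\wedge\omega .
\]
We put $\langle\omega,\omega'\rangle:=\frac12(\partial\omega\wedge\omega'-\partial\omega'\wedge\omega)$. From \eqref{eq:Pinf} we get
\begin{equation}\label{eq:vanish}
\langle\omega,\omega'\rangle(\xi,\zeta)=0\qquad\text{whenever }\omega(\xi),\omega'(\xi)\in\h .
\end{equation}

\begin{lemma}\label{lem:alg}
\begin{enumerate}[(a)]
\item $m\circ\hat k=\widehat{\alpha(g,k)}\circ m$.
\item $\curv(m_2\circ m_1)=\curv(m_2)+g_2\cdot\curv(m_1)+\langle g_2\cdot\omega_1,\omega_2\rangle$.
\item $\curv(\hat k)=0$ with respect to any $V$-connection $(a,b)$, used on both sides.
\end{enumerate}
\end{lemma}

\begin{proof}
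For $k':=\alpha(g,k)$ we have $k'^*\bar\theta=g\cdot k^*\bar\theta-c_{k'}(g^*\bar\theta)$. Hence the 1-form of $m\circ\hat k$ is
\[
\omega+c_{k'}(g\cdot a)-g\cdot k^*\bar\theta=\omega+c_{k'}(a'+\partial\omega)-k'^*\bar\theta=\ts(k')\cdot\omega+c_{k'}(a')-k'^*\bar\theta ,
\]
which proves (a). For (b), let $m_2:a'\to a''$ and $\omega_1':=g_2\cdot\omega_1$. Expand both sides and use
$g_2\cdot(\dd\omega_1+a'\wedge\omega_1)=\dd\omega_1'+(a''+\partial\omega_2)\wedge\omega_1'$.
For (c), note that $(c_k(a)-k^*\bar\theta,a)$ is the ordinary gauge transform of $(0,a)$ under $(k,1)$. Its curvature is thus $(c_k(K_a),K_a)$, and $\curv(\hat k)=b-\ts(k)\cdot b+c_k(\partial b)=0$.
\end{proof}

A \emph{gauge transformation} between $V$-connections is a 1-morphism $(f,\phi)$ of curvature zero whose form $\phi$ is $\h$-valued. We obtain a 2-groupoid $\Con_V(S)$ of $V$-connections, gauge transformations and all 2-morphisms. For $V=\h$ it is the 2-groupoid of fake-flat $\Gamma$-connections. A $V_\kappa$-connection is $(A,(B,K_A-\ts_*B))$ for an arbitrary pair of a $\g$-valued 1-form $A$ and an $\h$-valued 2-form $B$. In that case $\curv(f,\phi)=0$ is the adjusted transformation rule of \cite{RSW,W3}, in our sign conventions:
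\[
B'+D_{A'}\phi=f\cdot B+\kappa(f,K_A-\ts_*B).
\]

\subsection{Principal 2-bundles}\label{sec:bundles}

We use the bigroupoid $\Bun^\nabla(M)$ of principal $\Gamma$-2-bundles with connection \cite{W1}, \cite[Section 2]{W2}. A connection on $\cP$ contains 1-forms $\Omega^a\in\Omega^1(\mathrm{Obj}(\cP),\g)$ and $\Omega^b\in\Omega^1(\mathrm{Mor}(\cP),\h)$ with $t^*\Omega^a-s^*\Omega^a=\ts_*\Omega^b$. A 1-morphism is an equivariant anafunctor $J:\cP_1\to\cP_2$, with anchors $\alpha_l$ and $\alpha_r$, together with a form $\nu_0\in\Omega^1(J,\h)$ satisfying $\ts_*\nu_0=\alpha_l^*\Omega_1^a-\alpha_r^*\Omega_2^a$. The two groupoid actions add $\Omega_1^b$ and $\Omega_2^b$ to $\nu_0$, and the $G$-action multiplies it by $g^{-1}$.

A connection also contains an $\h$-valued 2-form $\Omega^c$, and we call $K_{\Omega^a}+\ts_*\Omega^c$ its \emph{fake-curvature}. In $\Bun^\nabla(M)$ the form $\Omega^c$ is only required to be equivariant, and it does not restrict the morphisms. So we may discard it. We need the following facts, see \cite[Theorem 6.2.1]{NW} and \cite[Theorem 5.3.4, Section 5.4]{W1}.

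\begin{enumerate}[(B1)]
\item There is a 2-functor $\cC_\h(M)\to\Bun^\nabla(M)$, compatible with restrictions, that sends $A$ to a trivial bundle $\cI_A$ and $(f,\phi)$ to a 1-morphism $J_{f,\phi}$. It is bijective on sets of 2-morphisms, and it is essentially surjective on 1-morphisms if $M$ is contractible. Every object is locally isomorphic to a trivial one.
\item Objects, 1-morphisms and 2-morphisms glue over open covers, i.e.\ they form a 2-stack.
\end{enumerate}

\begin{definition}
A \emph{$V$-connection} on $\cP$ consists of the 1-forms $\Omega^a,\Omega^b$ of a connection and of a form $\Omega^c\in\Omega^2(\mathrm{Obj}(\cP),V)$ such that
\begin{equation}\label{eq:Vconn}
R^*\Omega^c=g^{-1}\cdot\Omega^c,\qquad K_{\Omega^a}+\partial\Omega^c=0,\qquad t^*\Omega^c-s^*\Omega^c+D_{s^*\Omega^a}\Omega^b=0,
\end{equation}
where $R:\mathrm{Obj}(\cP)\times G\to\mathrm{Obj}(\cP)$ is the action. The 1-morphisms are those of $\Bun^\nabla(M)$ that satisfy
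\begin{equation}\label{eq:Vmor}
\alpha_l^*\Omega_1^c=\alpha_r^*\Omega_2^c-D_{\alpha_r^*\Omega_2^a}\nu_0 .
\end{equation}
The 2-morphisms are unchanged. The resulting bigroupoid is denoted by $\Bun^V(M)$.
\end{definition}

Composites and inverses satisfy \eqref{eq:Vmor} because of the identity
\begin{equation}\label{eq:D}
D_a(\phi+\phi')=D_a\phi+D_{a+\ts_*\phi}\phi' .
\end{equation}
For $V=\h$ we have repeated the definition of $\Bun^{\nabla_{ff}}(M)$.

\begin{proposition}\label{prop:B}
Statements (B1) and (B2) hold for a 2-functor $\Con_V(M)\to\Bun^V(M)$, which we write as $(A,B)\mapsto\cI_{A,B}$. The 1-forms of a connection belong to a $V$-connection if and only if $K_{\Omega^a}$ takes values in $\partial V$.
\end{proposition}

\begin{proof}
Let $J:\cP_1\to\cP_2$ be a 1-morphism in $\Bun^\nabla(M)$, and let $\Omega_2^c$ satisfy \eqref{eq:Vconn}. By \eqref{eq:D}, the right hand side of \eqref{eq:Vmor} is invariant under the right groupoid action. Thus it descends along $\alpha_l$ to a unique form $\Omega_1^c$. Pulling \eqref{eq:Vmor} back along the $G$-action, applying $\partial$, and pulling it back along the left groupoid action yields the three conditions \eqref{eq:Vconn} for $\Omega_1^c$. So $V$-connections pull back uniquely along $J$.

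On $\cI_A$ we have $\Omega^a=g^{-1}\cdot A+g^{-1}\dd g$ and $\Omega^b=g^{-1}\cdot(c_{h^{-1}}(A)-(h^{-1})^*\bar\theta)$. The first two conditions in \eqref{eq:Vconn} say that $\Omega^c=-g^{-1}\cdot B$ with $\partial B=K_A$. The third then follows from Lemma \ref{lem:alg} (c). The anafunctor $J_{f,\phi}$ has a section over $M$ along which $\alpha_l=(x,1)$, $\alpha_r=(x,f(x))$ and $\nu_0=f^{-1}\cdot\phi$. Along this section \eqref{eq:Vmor} reads $f\cdot B=B'+D_{A'}\phi$. Since both equations determine $B$ from $B'$, condition \eqref{eq:Vmor} is equivalent to $\curv(f,\phi)=0$. Now (B1) and (B2) carry over, because \eqref{eq:Vconn} and \eqref{eq:Vmor} are local.

If $K_{\Omega^a}$ takes values in $\partial V$, then a linear section of $\partial:V\to\partial V$ provides forms $\Omega^c$ locally over $M$. They can be combined with a partition of unity, as the conditions \eqref{eq:Vconn} are affine. The converse is clear.
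\end{proof}

\section{Bicategories with a partial interchange law}\label{sec:enl}

\subsection{Enlargements}

We write $\bullet$ for vertical composition and a dot for whiskering.

\begin{definition}
An \emph{enlargement} of a bigroupoid $\cC$ consists of groupoids $\hat\cC(X,Y)\supseteq\cC(X,Y)$ with the same objects, and of extensions of all left and right whiskering functors. The morphisms of $\hat\cC(X,Y)$ are called \emph{cells}, and those of $\cC(X,Y)$ are called \emph{pure}. We require that associators and unitors remain natural in each variable. We also require that cells $w:E\Rightarrow E'$ and $v:F\Rightarrow F'$ satisfy the interchange law
\[
(w\cdot F')\bullet(E\cdot v)=(E'\cdot v)\bullet(w\cdot F)
\]
whenever one of them is pure.
\end{definition}

A \emph{functor} between enlargements is a weak 2-functor between the bigroupoids, extended functorially to all cells, such that the compositors are natural in each variable separately. \emph{Pseudonatural transformations} are those of the underlying 2-functors that are natural with respect to all cells. \emph{Modifications} are unchanged. All coherence cells are pure, so the usual proofs show that these form a bigroupoid. In a bigroupoid the unitors of a 2-functor are determined by its compositors, and we will not list them separately.

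An enlargement can be pulled back along any 2-functor $r$ that is injective on sets of 2-morphisms. The cells $F\Rightarrow F'$ are the cells $r(F)\Rightarrow r(F')$, and whiskering is corrected by the compositors of $r$. In particular, the invertible 2-morphisms of any bicategory containing $\cC$ give an enlargement of $\cC$.

\subsection{The target}

A \emph{$V$-map} on $S$ is an automorphism $m=(g,\omega)$ of the object $0$ of $\cC_V(S)$. This means $\partial\omega=-g^*\bar\theta$. Its curvature is taken with respect to the $V$-connection $(0,0)$. Elements $f\in G$ are regarded as constant $V$-maps $(f,0)$. We write $\bar\omega$ for the image of $\omega$ in $V/\h$.

\begin{definition}
The groupoid $\Gamma_V$ has the objects $G$. It is generated by the groupoid $\Gamma$ and by morphisms $[m]:g(0)\to g(1)$, one for each $V$-map $m=(g,\omega)$ on $[0,1]$, subject to the following relations:
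\begin{enumerate}[(R1)]
\item $[m]=\id$ if $m$ is constant.
\item $[\hat k\circ m]\bullet k(0)=k(1)\bullet[m]$ for all smooth maps $k:[0,1]\to H$.
\item If $m$ is a $V$-map on $[0,1]^2$ such that $\curv(m)=0$ and $\bar\omega$ has rank at most one everywhere, then its four edges form a commutative square.
\end{enumerate}
\end{definition}

Applying (R3) to pullbacks along maps $[0,1]^2\to[0,1]$ shows that $[m]$ is multiplicative under subdivisions of the interval. If $\omega$ is $\h$-valued, then (R1) and (R2) show that $[m]$ is the morphism of $\Gamma$ given by $\poe_\omega([0,1])\in H$. The next lemma shows that the relations lose no information. It is the origin of all automatic smoothness in this article.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(a)]
\item The functor $\Gamma\to\Gamma_V$ is injective. In particular, $\Gamma_\h=\Gamma$.
\item Let $m$ and $m'$ be $V$-maps on a product $S$ of intervals, and let $k:S\to H$ be any map with $g'=\ts(k)g$. Suppose that
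\[
[\beta^*m']\bullet k(\beta(0))=k(\beta(1))\bullet[\beta^*m]
\]
for all segments $\beta$ parallel to a coordinate axis. Then $k$ is smooth and $m'=\hat k\circ m$. Hence the displayed equation holds for all paths $\beta$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\lambda:V\to\h\rtimes\g$ by $\lambda(v):=(jv,\partial v-\ts_*jv)$. It restricts to the inclusion on $\h$. By \eqref{eq:c} and \eqref{eq:P} it satisfies $\lambda(\ts(h)\cdot v)=\Ad_{(h,1)}\lambda(v)$. We claim that
\[
(h,g)\mapsto\big((h,1),0\big)\quad\text{and}\quad[m]\mapsto\Big(\poe_{\lambda\omega}([0,1]),\ \int_0^1\bar\omega\Big)
\]
define a functor $N$ from $\Gamma_V$ to the group $(H\rtimes G)\times V/\h$. Relation (R1) is clear. Passing from $m$ to $\hat k\circ m$ leaves $\bar\omega$ unchanged, and it changes $\lambda\omega$ by the ordinary gauge transformation $(k,1)$. This gives (R2). In the situation of (R3), each tangent space has a basis $\xi,\zeta$ with $y:=\omega(\xi)\in\h$. By \eqref{eq:Pinf},
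\[
0=\curv(m)(\xi,\zeta)=\dd\omega(\xi,\zeta)+\ts_*(y)\cdot\omega(\zeta).
\]
The last term lies in $\h$, and $\lambda$ maps it to $[\lambda\omega(\xi),\lambda\omega(\zeta)]$. Thus $\bar\omega$ is closed and $\lambda\omega$ is flat. This proves the claim, and with it (a).

For (b) we apply $N$. The second component gives $\bar\omega'=\bar\omega$. The first gives
\[
(k(\beta(1)),1)=\poe_{\lambda\omega'}(\beta)\,(k(\beta(0)),1)\,\poe_{\lambda\omega}(\beta)^{-1}.
\]
Joining a base point to any other point, one coordinate after the other, shows that $k$ is smooth. Differentiating along the axes shows that $\lambda\omega'$ is the gauge transform of $\lambda\omega$ under $(k,1)$. So $\omega'$ and $\ts(k)\cdot\omega-k^*\bar\theta$ agree under $j$ and modulo $\h$, and hence are equal. The last assertion is (R2).
\end{proof}

We whisker with $f\in G$ by $f\cdot[m]:=[f\circ m]$ and $[m]\cdot f:=[m\circ f]$. This respects the relations, by Lemma \ref{lem:alg}. The interchange law between $[m]$ and a pure cell $h\in H$ on its left is (R2) for the constant map $k=h$. For a pure cell on its right it is (R2) for $k=\alpha(g,h)$, by Lemma \ref{lem:alg} (a). Thus we obtain an enlargement $B\Gamma_V$ of $B\Gamma$.

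The canonical 2-functor $i:B\Gamma\to\Tor$ is an equivalence \cite[Section 5.1]{W2}. We define $\Tor_V$ as the pullback of $B\Gamma_V$ along a weak inverse of $i$. Different weak inverses give canonically isomorphic enlargements. From now on we suppress this equivalence. Anafunctors between torsors are then elements of $G$, and pure cells are elements of $H$.

\subsection{The source}

A \emph{family} of paths over $S$ is a smooth map $p:S\times[0,1]\to M$. We write $p(s)$ for its paths and $p_t:S\to M$ for the evaluation at time $t$. For $t,t'\in[0,1]$ we let $p[t,t']$ be the family $(s,\sigma)\mapsto p(s,t+\sigma(t'-t))$. A family has \emph{fixed ends} if $p_0$ and $p_1$ are constant. Thus a bigon is a family over $[0,1]$ with fixed ends. It is \emph{thin} if its rank is at most one. Two families are \emph{thin homotopic} if they are joined by a smooth family of thin bigons. Paths are concatenated after a fixed reparameterization that is constant near $0$ and $1$. Their thin homotopy classes form the groupoid $\cP_1(M)$.

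\begin{definition}
A family $p$ over $[0,1]^2$ with fixed ends is \emph{laminated}, if every point of $[0,1]^2$ has a tangent vector $\xi\ne0$ such that $\dd p_t(\xi)$ and $\partial_tp$ are linearly dependent for all $t$. The cells of $\Lam(M)$ go between morphisms of $\cP_1(M)$ and are generated by the bigons. The relations are that thin bigons are identities, and that the edges of a laminated family form a commutative square.
\end{definition}

A thin homotopy between two families over $[0,1]$ with fixed ends is laminated. Therefore whiskering by concatenation is well-defined, associative and unital, and $\Lam(M)$ is an enlargement of $\cP_1(M)$. As before, the cell of a bigon is multiplicative under subdivisions. Laminated families have rank at most two, so there is a projection $\Lam(M)\to\cP_2(M)$, which is surjective on cells.

\begin{definition}\label{def:smooth}
Let $T:\Lam(M)\to\Tor_V$ be a functor and let $p$ be a family over $S$ with fixed ends. A \emph{model} of $p$ is a $V$-map $m=(g,\omega)$ on $S$ with pure cells $\chi_s:g(s)\Rightarrow T(p(s))$, such that
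\begin{equation}\label{eq:model}
T(\beta^*p)\bullet\chi_{\beta(0)}=\chi_{\beta(1)}\bullet[\beta^*m]
\end{equation}
for all paths $\beta$ in $S$. The functor $T$ is \emph{smooth} if every family with fixed ends has models locally on $S$. The full sub-bigroupoid of smooth functors is denoted by $\Fun^\infty(\Lam(M),\Tor_V)$.
\end{definition}

Smoothness is invariant under equivalences of functors. Models can be pulled back along smooth maps, being a model is a local condition, and thin homotopic families have the same models. By (R2) and Lemma \ref{lem:rigid}, the group $C^\infty(S,H)$ acts simply transitively on the models of $p$, if there are any.

\section{Parallel transport along bigons}\label{sec:pt}

\subsection{Trivial 2-bundles}

Let $A$ be a $\g$-valued 1-form on $M$, and let $p$ be a family over $S$ with arbitrary ends. We put $u_t:=\poe_A(p[t,1]):S\to G$ and $g_p:=u_0$. If $C$ is a form on $M$ with values in a $G$-module, we define a form on $S$ by
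\[
\tau_p(C)(\xi_1,\dots,\xi_l):=\int_0^1u_t\cdot C\big(\dd p_t(\xi_1),\dots,\dd p_t(\xi_l),\partial_tp\big)\,\dd t .
\]
A 2-form $C$ is determined by the forms $\tau_p(C)$ for families with fixed ends, as one sees from variations with small support. For a $V$-connection $(A,B)$ we set
\[
m_p:=(g_p,\tau_p(B)),
\]
and we write $b_t\in\Omega^1(S,V)$ for the integrand of $\tau_p(B)$.

\begin{proposition}\label{prop:local}
\begin{enumerate}[(a)]
\item For every $A$ we have
\begin{equation}\label{eq:variation}
p_1^*A+\tau_p(K_A)=g_p\cdot p_0^*A-g_p^*\bar\theta .
\end{equation}
Hence $m_p:p_0^*A\to p_1^*A$ is a 1-morphism in $\cC_V(S)$. It is multiplicative under subdivision and concatenation of families.
\item With respect to $p_0^*(A,B)$ and $p_1^*(A,B)$ we have
\[
\curv(m_p)=\tau_p(\dd B+A\wedge B)+\iint_{t<t'}\langle b_t,b_{t'}\rangle\,\dd t\,\dd t' .
\]
\item Let $e=(f,\phi):(A,B)\to(A',B')$ be a gauge transformation, and write $\poe_{(\phi,A')}(p)=(k,g_p')$. Then $k$ is a 2-morphism $m_p'\circ p_0^*e\Rightarrow p_1^*e\circ m_p$ in $\cC_V(S)$.
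\end{enumerate}
\end{proposition}

\begin{proof}
We apply the ordinary gauge transformation $(s,t)\mapsto u_t(s)$ to $p^*A$. The result has no $\dd t$-component, so it is a family $A_t$ of forms on $S$. We have $A_1=p_1^*A$ and $A_0=g_p\cdot p_0^*A-g_p^*\bar\theta$, and $-\partial_tA_t$ is the integrand of $\tau_p(K_A)$. This proves \eqref{eq:variation}. Multiplicativity is clear from the definitions.

In the same gauge $p^*B$ becomes $B_t+b_t\wedge\dd t$, with $B_1=p_1^*B$ and $B_0=g_p\cdot p_0^*B$. Moreover, $A_t=p_1^*A+\int_t^1\partial b_{t'}\,\dd t'$. With $\omega:=\tau_p(B)$ we obtain
\[
\tau_p(\dd B+A\wedge B)=\int_0^1(\partial_tB_t+\dd b_t+A_t\wedge b_t)\,\dd t=B_1-B_0+\dd\omega+p_1^*A\wedge\omega+\iint_{t<t'}\partial b_{t'}\wedge b_t .
\]
Since $\partial\omega\wedge\omega=\iint_{t<t'}(\partial b_t\wedge b_{t'}+\partial b_{t'}\wedge b_t)$, this is (b).

Assertion (c) is clear for $\phi=0$. Because $e=(1,\phi)\circ(f,0)$, we may assume $f=1$. Then $A=A'+\ts_*\phi$ and $B=B'+D_{A'}\phi$. We write $\poe_{(\phi,A')}(p[t,1])=(k_t,u_t')$, so that $u_t=\ts(k_t)u_t'$. By \eqref{eq:c} and \eqref{eq:P}, the $\h$-component of $\Ad_{(k_t,u_t')}(D_{A'}\phi,K_{A'})$ is
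\[
u_t\cdot D_{A'}\phi+c_{k_t}(u_t'\cdot\partial B')=u_t\cdot B-u_t'\cdot B' .
\]
Therefore the $\h$-component of \eqref{eq:variation}, applied to the form $(\phi,A')$, reads
\[
p_1^*\phi+\omega-\omega'=\ts(k)g_p'\cdot p_0^*\phi+c_k\big(g_p'\cdot p_0^*A'-(g_p')^*\bar\theta\big)-k^*\bar\theta .
\]
The argument of $c_k$ equals $p_1^*A'+\partial\omega'$. Using \eqref{eq:P} again, we get
\[
p_1^*\phi+\omega=\ts(k)\cdot(\omega'+g_p'\cdot p_0^*\phi)+c_k(p_1^*A')-k^*\bar\theta .
\]
Together with $g_p=\ts(k)g_p'$ this is the claim.
\end{proof}

\subsection{Definition of parallel transport along bigons}

We use the following results about paths from \cite[Sections 3.2--3.5 and 5.1]{W2}. They hold in $\Bun^\nabla(M)$, do not involve the 2-forms, and are compatible with restriction to open subsets.
\begin{enumerate}[(P1)]
\item Each path $\gamma:x\to y$ has an equivariant anafunctor $F_\gamma:\cP_x\to\cP_y$. For subdivisions of paths there are associative compositors $F_{\gamma_2}\circ F_{\gamma_1}\Rightarrow F_\gamma$.
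\item Each 1-morphism $J:\cP\to\cP'$ has transformations $J_\gamma:J_y\circ F_\gamma\Rightarrow F_\gamma'\circ J_x$. They are compatible with the compositors, with the composition of 1-morphisms, and with 2-morphisms.
\item For $\cI_A$ there are transformations $\eta_\gamma:\poe_A(\gamma)\Rightarrow F_\gamma$. They turn the compositors into identities, and they turn $(J_{f,\phi})_\gamma$ into the inverse of the $H$-component of $\poe_{(\phi,A')}(\gamma)$.
\end{enumerate}

Now let $\cP$ carry a $V$-connection, and let $p$ be a family over $S$ of paths from $x$ to $y$. A \emph{chart} for $p$ consists of the following data:
\begin{itemize}
\item numbers $0=t_0\le\dots\le t_n=1$;
\item 1-morphisms $L_i:\cI_{A_i,B_i}\to\cP|_{U_i}$ with $p(S\times[t_{i-1},t_i])\subseteq U_i$;
\item for $0<i<n$, gauge transformations $e_i:(A_i,B_i)\to(A_{i+1},B_{i+1})$ and 2-morphisms $L_{i+1}\circ J_{e_i}\Rightarrow L_i$, both defined near $p_{t_i}(S)$.
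\end{itemize}
By Proposition \ref{prop:B}, charts exist locally on $S$. Let $m_i$ be the 1-morphism associated to $(A_i,B_i)$ and $p[t_{i-1},t_i]$. A chart determines the $V$-map
\begin{equation}\label{eq:chart}
m=(g,\omega):=(L_n)_y\circ m_n\circ p_{t_{n-1}}^*e_{n-1}\circ\dots\circ p_{t_1}^*e_1\circ m_1\circ(L_1)_x^{-1}.
\end{equation}
We paste the transformations $\eta$ and $(L_i)_\gamma$ of the pieces of $p(s)$ with the given 2-morphisms and the compositors. This yields pure cells $\chi_s:g(s)\Rightarrow F_{p(s)}$.

\begin{lemma}\label{lem:charts}
For two charts of $p$, the map $k(s):=(\chi_s')^{-1}\bullet\chi_s$ is smooth, and $m'=\hat k\circ m$.
\end{lemma}

\begin{proof}
The claim is local on $S$. Inserting a subdivision point with an identity gauge transformation changes neither $m$ nor $\chi$. So we may assume that both charts have the same subdivision, and that the $i$-th pieces of all paths lie in a ball inside $U_i\cap U_i'$. By (B1) there are gauge transformations $d_i$ on these balls with 2-morphisms $L_i'\circ J_{d_i}\Rightarrow L_i$. Again by (B1), near $p_{t_i}(S)$ there is a unique 2-morphism $e_i'\circ d_i\Rightarrow d_{i+1}\circ e_i$ compatible with the four 2-morphisms already chosen.

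We pull these back along the maps $p_{t_i}$. Together with the 2-morphisms of Proposition \ref{prop:local} (c) for the $d_i$, and with constant 2-morphisms at $x$ and $y$, they paste to a 2-morphism $m\Rightarrow m'$ in $\cC_V(S)$. By (P2), the 2-morphism $L_i'\circ J_{d_i}\Rightarrow L_i$ identifies $(L_i)_\gamma$ with the pasting of $(L_i')_\gamma$ and $(J_{d_i})_\gamma$. By (P3), $(J_{d_i})_\gamma^{-1}$ is the 2-morphism of Proposition \ref{prop:local} (c). Hence the value of our pasting at $s$ is $k(s)$.
\end{proof}

\begin{definition}
Let $\Sigma:\gamma\Rightarrow\gamma'$ be a bigon. Subdivide its parameter interval into intervals $[s,s']$ over which charts exist. The \emph{parallel transport along $\Sigma$} is the composite $\varphi_\Sigma:F_\gamma\Rightarrow F_{\gamma'}$ of the cells
\[
\chi_{s'}\bullet[m|_{[s,s']}]\bullet\chi_s^{-1}.
\]
\end{definition}

By Lemma \ref{lem:charts} and (R2), this cell of $\Tor_V$ is independent of all choices.

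\begin{proposition}\label{prop:bigons}
The compositors and the transformations $J_\gamma$ are natural with respect to the cells $\varphi_\Sigma$, the former in each variable separately. The transports along the edges of a laminated family form a commutative square.
\end{proposition}

\begin{proof}
A chart for $\Sigma$ and a chart for a fixed path combine to a chart for the whiskered bigon. Its $V$-map is the old one, composed with a constant. Composing all $L_i$ with $J$ gives a chart for $\cP'$ with $V$-map $J_y\circ m\circ J_x^{-1}$. In both cases, (P1) and (P2) say that the new cells $\chi$ arise from the old ones by pasting with the compositor or with $J_\gamma$. This shows the naturality.

For a laminated family we subdivide the square, and so may assume that there is a chart. Let $\xi$ be a vector as in the definition. Then $b_t(\xi)=0$ for all $t$, and the 3-forms $\dd B_i+A_i\wedge B_i$ pull back to zero. Thus every factor of \eqref{eq:chart} maps $\xi$ into $\h$, and it has curvature zero by Proposition \ref{prop:local} (b). By Lemma \ref{lem:alg} (b) and \eqref{eq:vanish} the same holds for $m$. Now (R3) applies.
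\end{proof}

\subsection{Thin homotopy invariance}

The first half of the next proof adapts an argument from \cite[Section 2.2]{W1}.

\begin{lemma}\label{lem:thin}
Let $X\subseteq M$ be a finite union of images of thin bigons. For the paths $\gamma$ in $X$ there are elements $g(\gamma)\in G$ and pure cells $\chi_\gamma:g(\gamma)\Rightarrow F_\gamma$ with the following property. They turn all compositors, and the cells $\varphi_\Sigma$ of all thin bigons in $X$, into identities.
\end{lemma}

\begin{proof}
The image of a smooth map of rank at most one has Hausdorff dimension at most one \cite{Sard}. Hence the compact set $X$ has covering dimension at most one \cite[Chapter VII]{HW}. Refining a good trivializing cover, we find finitely many open sets $U_i$ that cover $X$ and have no triple intersections. They carry trivializations $L_i$, gauge transformations $e_{il}=(f_{il},\phi_{il})$, and 2-morphisms $L_l\circ J_{e_{il}}\Rightarrow L_i$. We take the data for $(i,i)$ to be identities, and those for $(l,i)$ to be inverse to those for $(i,l)$. Let $\mu_i$ be a partition of unity on $\bigcup U_i$. We change each $L_l$ by the gauge transformation $(1,-\sum_i\mu_i\phi_{il})$. For $i\neq l$ this replaces $\phi_{il}$ by $(1-\mu_i-\mu_l)\phi_{il}=0$.

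Now the $A_i$ and $f_{il}$ define an ordinary principal $G$-bundle with connection. We fix an index for each point of $X$. We only use charts that are built from the above data, and that begin and end with the fixed indices. For such a chart, $g(\gamma)$ is the ordinary parallel transport, up to the two outer factors of \eqref{eq:chart}. When two such charts are compared as in Lemma \ref{lem:charts}, we may take the $d_i$ among the $e_{il}$. All 2-morphisms in the pasting are then trivial, because $\phi_{il}=0$ and no three distinct indices meet. So $\chi_\gamma$ is independent of the chart, and it turns compositors into identities. For a thin bigon the $V$-map \eqref{eq:chart} has $\omega=0$, and thus it is constant.
\end{proof}

Thus $\varphi_\Sigma$ is pure if $\Sigma$ is thin, and every finite diagram formed from compositors and such cells commutes. In particular, $\varphi_\Sigma$ then depends only on source and target of $\Sigma$. We use these cells to identify the anafunctors of thin homotopic paths.

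\begin{theorem}\label{th:functor}
The assignments $x\mapsto\cP_x$, $\gamma\mapsto F_\gamma$ and $\Sigma\mapsto\varphi_\Sigma$ form a smooth functor $\tra_\cP$. These functors are part of a 2-functor
\[
\tra:\Bun^V(M)\to\Fun^\infty(\Lam(M),\Tor_V)
\]
that is compatible with restriction to open subsets.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:thin} we have a 2-functor on $\cP_1(M)$, and by Proposition \ref{prop:bigons} it extends to $\Lam(M)$. It is smooth because every chart gives a model. A 1-morphism $J$ is sent to the pseudonatural transformation with components $J_x$ and $J_\gamma$. A 2-morphism is sent to its restrictions to the fibres. The axioms follow from (P2) and Proposition \ref{prop:bigons}.
\end{proof}

\begin{example}
By (P3), the transport functor of $\cI_{A,B}$ is identified with the strict functor
\[
T_{A,B}(\gamma):=\poe_A(\gamma),\qquad T_{A,B}(\Sigma):=[m_\Sigma].
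\]
A gauge transformation $(f,\phi)$ is sent to the pseudonatural transformation $\rho_{f,\phi}$ given by $f$ and by the $H$-component of $\poe_{(\phi,A')}$.
\end{example}

\section{The equivalence}\label{sec:equiv}

We first work over $U=\R^d$. Let $r_x$ be the straight path from $0$ to $x$. For $\gamma:x\to y$ let $\ell(\gamma):=r_y^{-1}\ast\gamma\ast r_x$. By whiskering, $\ell$ extends to an endofunctor of $\Lam(U)$, and the paths $r_x$ form an equivalence between $\ell$ and the identity.

\subsection{Reconstruction of the differential forms}

\begin{proposition}\label{prop:reconstruct}
Every smooth functor $T$ on $\Lam(U)$ is equivalent to $T_{A,B}$ for some $V$-connection $(A,B)$.
\end{proposition}

\begin{proof}
If $p$ is a family with arbitrary ends, then $\ell(p)$ has fixed ends. In this proof, a model of $p$ means a model of $\ell(p)$.

\emph{Step 1: Products of models.} Let $p'$ and $p$ be composable families over $S$ with models $m'$ and $m$. Over $S\times S$ we consider the family $\ell(p'(s'))\ast\ell(p(s))$ and the $V$-map $\mathrm{pr}_1^*m'\circ\mathrm{pr}_2^*m$. The cells $\chi'$ and $\chi$ and the compositor of $T$ provide pure cells as in Definition \ref{def:smooth}. They satisfy \eqref{eq:model} whenever $\beta$ is constant in one of the two factors, since the compositor is natural in each variable. We compare locally with a model of this family. Then Lemma \ref{lem:rigid} (b) shows that \eqref{eq:model} holds for all $\beta$. Restricting to the diagonal, we see that $m'\circ m$ is a model of $p'\ast p$. This product is associative. The unitor of $T$ equips each family of constant paths with a \emph{unit model}, whose $V$-map is $(1,0)$.

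\emph{Step 2: Distinguished models.} Let $p$ be a family over $S$. Consider the family $p[0,t]$ over $S\times[0,1]$. We call a model of it \emph{normal} if $j\omega(\partial_t)=0$ and if it is the unit model at $t=0$. For any local model $m$, the 1-form of $\hat k\circ m$ is
\[
\omega-\big(k^*\bar\theta+c_k(g^*\bar\theta)\big),
\]
and the bracket is the $\h$-component of $(k,g)^*\bar\theta$. So the first condition for $\hat k\circ m$ is the differential equation
\[
(k,g)^*\bar\theta(\partial_t)=\big(j\omega(\partial_t),\ g^*\bar\theta(\partial_t)\big)
\]
in $H\rtimes G$. It has a unique solution for each initial value, defined as long as $m$ is, and depending smoothly on parameters. Hence there is a unique normal model. We call its restriction to $t=1$ the \emph{distinguished model} $n_p=(g_p,\omega_p,\chi)$ of $p$. By uniqueness it commutes with pullbacks in $S$. Pulling back along $(t,\sigma)\mapsto\sigma t$ shows that the normal model is $n_{p[0,t]}$.

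Over $S\times[0,1]^2$ there is a unique model $n(t,t')$ of $p[t,t']$ such that $n(t,t')\circ n_{p[0,t]}=n_{p[0,t']}$. It is the unit model for $t=t'$, and the $\partial_{t'}$-component of its 1-form is annihilated by $j$. Thus $n(t,t+\sigma(t'-t))$ is normal in $\sigma$, and $n(t,t')=n_{p[t,t']}$. By associativity,
\begin{equation}\label{eq:mult}
n_{p[t',t'']}\circ n_{p[t,t']}=n_{p[t,t'']}\qquad\text{over }S\times[0,1]^3 .
\end{equation}

\emph{Step 3: The 1-form.} For a path $\gamma$ and a smooth map $X:[0,1]\to\R^d$, let $\omega_\gamma(X)\in V$ be the value of $\omega_{\gamma+\epsilon X}$ on $\partial_\epsilon$ at $\epsilon=0$. Families with further parameters show that it is linear in $X$, and smooth along smooth families of pairs $(\gamma,X)$. Any one-parameter family can be written as $\gamma+\epsilon X+\epsilon^2Y_\epsilon$. This is the restriction of $\gamma+\epsilon X+\delta Y_\epsilon$ to the curve $\delta=\epsilon^2$, which is tangent to $\delta=0$. Hence for all families $p$ and all $\xi\in T_sS$ we have $\omega_p(\xi)=\omega_{p(s)}(X)$, where $X(t)=\dd p_t(\xi)$.

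We define $a\in\Omega^1(U,V)$ by $a_x(v):=\omega_x(\sigma\mapsto\sigma v)$, where $x$ denotes the constant path. We put $A:=\partial a$. By \eqref{eq:mult}, the function $g(t):=g_{\gamma[0,t]}$ satisfies $\dot gg^{-1}=-A(\dot\gamma)$. So $g_p=\poe_A(p)$, in accordance with our earlier notation.

\emph{Step 4: The 2-form.} Let $\omega_p':=\omega_p-(p_1^*a-g_p\cdot p_0^*a)$. By \eqref{eq:mult}, both $\psi=\omega$ and $\psi=\omega'$ satisfy
\begin{equation}\label{eq:cocycle}
\psi_{p[t',t'']}+g_{p[t',t'']}\cdot\psi_{p[t,t']}=\psi_{p[t,t'']}\qquad\text{over }S\times[0,1]^3.
\end{equation}
Differentiating $t\mapsto\psi_{\gamma[t,1]}(X[t,1])$ with the help of this identity, we get
\begin{equation}\label{eq:integral}
\psi_\gamma(X)=\int_0^1u_t\cdot\frac{\dd}{\dd\epsilon}\Big|_0\psi_{\gamma[t,t+\epsilon]}\big(X[t,t+\epsilon]\big)\,\dd t .
\end{equation}
We write $\gamma[t,t+\epsilon]=\gamma(t)+\epsilon C_\epsilon$ and $X[t,t+\epsilon]=X(t)+\epsilon Y_\epsilon$. Here $C_\epsilon$ and $Y_\epsilon$ are smooth in $\epsilon$, with $C_0(\sigma)=\sigma\dot\gamma(t)$ and $Y_0(\sigma)=\sigma\dot X(t)$.

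Suppose first that $\gamma=x$ is constant. Since $\omega_x$ vanishes on constant maps $X$, the integrand for $\psi=\omega$ is $a_x(\dot X(t))$. Hence $\omega_x'=0$. For general $\gamma$, the smooth function
\[
(\delta,\epsilon)\mapsto\omega'_{\gamma(t)+\delta C_\epsilon}\big(X(t)+\epsilon Y_\epsilon\big)
\]
therefore vanishes at $\delta=0$. At the origin, its derivative along the diagonal equals its derivative with respect to $\delta$. Thus \eqref{eq:integral} becomes
\[
\omega_\gamma'(X)=\int_0^1u_t\cdot B_{\gamma(t)}\big(X(t),\dot\gamma(t)\big)\,\dd t,\quad\text{where}\quad B_x(w,v):=\frac{\dd}{\dd\delta}\Big|_0\omega'_{\sigma\mapsto x+\delta\sigma v}(w).
\]
The map $B_x$ is bilinear and smooth in $x$. To see that it is alternating, we apply \eqref{eq:cocycle} for $\omega'$ to the single path $\gamma(t)=x+\delta tv$. We evaluate at $(t,t',t'')=(0,\frac12,1)$ on $\partial_{t'}$. The result is
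\[
\delta^2\int_0^1\min(2t,2-2t)\;u_t\cdot B_{\gamma(t)}(v,v)\,\dd t=0 .
\]
Dividing by $\delta^2$ and letting $\delta\to0$ gives $B_x(v,v)=0$. So $B\in\Omega^2(U,V)$, and
\[
\omega_p=p_1^*a-g_p\cdot p_0^*a+\tau_p(B).
\]

\emph{Step 5: Conclusion.} We compare $\partial\omega_p=-g_p^*\bar\theta$ with \eqref{eq:variation}, and obtain $\partial B=K_A$. For families with fixed ends, the $V$-map of $n_p$ is the $V$-map $m_p$ of $(A,B)$. Hence the pure cells $\chi_\gamma:\poe_A(\gamma)\Rightarrow T(\ell(\gamma))$ are natural with respect to all bigons. In particular, they only depend on the thin homotopy class of $\gamma$. By \eqref{eq:mult} they respect the compositors. Thus $T_{A,B}\cong T\circ\ell\simeq T$.
\end{proof}

\subsection{Reconstruction of gauge transformations}

\begin{proposition}\label{prop:morphisms}
The 2-functor $\Con_V(U)\to\Fun^\infty(\Lam(U),\Tor_V)$, $(A,B)\mapsto T_{A,B}$, is an equivalence on all Hom-groupoids.
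\end{proposition}

\begin{proof}
Write $g=\poe_A$ and $g'=\poe_{A'}$. A pseudonatural transformation $T_{A,B}\to T_{A',B'}$ consists of elements $f(x)\in G$ and pure cells $k(\gamma):g'(\gamma)f(x)\Rightarrow f(y)g(\gamma)$. The axioms are that $\gamma\mapsto(k(\gamma),g'(\gamma))$ is a functor from $\cP_1(U)$ to $H\rtimes G$, and that $k$ is natural with respect to bigons. A modification is a map $h:U\to H$ with
\[
f_2=\ts(h)f_1\quad\text{and}\quad(k_2(\gamma),g'(\gamma))\,(h(x),1)=(h(y),1)\,(k_1(\gamma),g'(\gamma)).
\]
For a modification between $\rho_{f_1,\phi_1}$ and $\rho_{f_2,\phi_2}$, the second equation for $\gamma=r_y$ shows that $h$ is smooth. The equation then says that $(h,1)$ is an ordinary gauge transformation from $(\phi_1,A')$ to $(\phi_2,A')$. So the modifications are exactly the 2-morphisms of $\Con_V(U)$.

Now let $(f,k)$ be arbitrary. After the modification $h(x):=k(r_x)^{-1}$ we have $k(r_x)=1$. Then $f(x)=g'(r_x)f(0)g(r_x)^{-1}$ is smooth, and $k(\gamma)=\alpha(g'(r_y),k(\ell(\gamma)))$. For a family $p$ of loops at $0$, we apply Lemma \ref{lem:rigid} (b) to $m_p'\circ f(0)$ and $f(0)\circ m_p$. It shows that $k$ is smooth on $p$. Hence the functor $(k,g')$ is smooth on all families. Such a functor is the path-ordered exponential of a 1-form; see \cite[Proposition 4.7]{SW09}, or apply Step 3 above to its logarithmic derivative. This form is $(\phi,A')$ for some $\phi$.

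Differentiating $\ts(k)g'=f(y)gf(x)^{-1}$ shows that $(f,\phi):A\to A'$ is a 1-morphism in $\cC_\h(U)$. It is a gauge transformation $(A,B)\to(A',B'')$ for $B'':=f\cdot B-D_{A'}\phi$. Thus $k$ is natural with respect to bigons for both targets $T_{A',B'}$ and $T_{A',B''}$, so these two functors agree. Lemma \ref{lem:rigid} (b) gives $\tau_p(B')=\tau_p(B'')$ for all families with fixed ends. Hence $B'=B''$, and $(f,k)=\rho_{f,\phi}$.
\end{proof}

\subsection{Gluing}

In $\Lam(M)$ we cannot cut a bigon into small squares. The following construction is a substitute. Let $\Sigma$ be a bigon and let $\{U_i\}$ be an open cover of $M$. Every $s\in[0,1]$ has an interval $I$ as a neighborhood with the following property. There is a partition of unity $\mu_1,\dots,\mu_n$ on $[0,1]$, supported in intervals $I_l$, such that each $\Sigma(I\times I_l)$ lies in one of the $U_i$. We define a family over $I^n$ by
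\begin{equation}\label{eq:cube}
p(s_1,\dots,s_n,t):=\Sigma\Big(\sum_l\mu_l(t)s_l,\ t\Big).
\end{equation}
On the diagonal it is $\Sigma|_I$. Along a segment parallel to the $l$-th axis, only the part of the path over $I_l$ moves. So such a segment gives a bigon in one of the $U_i$, whiskered with two paths.

\begin{lemma}\label{lem:glue}
If $T$ and $T'$ are smooth functors on $\Lam(M)$, then $W\mapsto\mathrm{Hom}(T|_W,T'|_W)$ is a stack on $M$.
\end{lemma}

\begin{proof}
Modifications glue, because their axiom for a path follows from the axiom for its pieces. Let $\rho_i$ be pseudonatural transformations over the $U_i$, with a cocycle of modifications between them. We choose an index for each point, and use it to replace the $\rho_i$ by isomorphic transformations for which these modifications are identities. Then the $\rho_i$ agree on points and paths in the intersections.

For an arbitrary path we define $\rho(\gamma)$ by subdividing $\gamma$ and pasting. This is independent of the subdivision and compatible with the compositors. A thin bigon can be cut into squares that are each mapped into some $U_i$. The two edge paths around such a square are thin homotopic within $U_i$. Hence $\rho(\gamma)$ only depends on the thin homotopy class of $\gamma$.

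It remains to check naturality with respect to a bigon $\Sigma$. It holds for bigons in one $U_i$. It holds for their whiskerings, since the cells $\rho(\gamma)$ are pure. We take $I$ so small that the family \eqref{eq:cube} has models for $T$ and $T'$. After whiskering these with $\rho(y)$ and $\rho(x)$, the cells $\rho(p(s_1,\dots,s_n))$ satisfy the hypothesis of Lemma \ref{lem:rigid} (b). So they are natural along the diagonal, and thus with respect to $\Sigma$.
\end{proof}

\begin{theorem}\label{th:equiv}
The 2-functor $\tra$ of Theorem \ref{th:functor} is an equivalence.
\end{theorem}

\begin{proof}
Let $\cP$ and $\cP'$ be two objects. By (B2) and Lemma \ref{lem:glue}, the functors
\[
\mathrm{Hom}(\cP|_W,\cP'|_W)\to\mathrm{Hom}(\tra_\cP|_W,\tra_{\cP'}|_W)
\]
form a morphism of stacks on $M$. By (B1) and Proposition \ref{prop:morphisms} they are equivalences whenever $W\cong\R^d$ and both bundles are trivial over $W$. Hence they are equivalences for all $W$.

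Let $T$ be a smooth functor, and cover $M$ by open sets $U_i\cong\R^d$. Proposition \ref{prop:reconstruct} provides trivial bundles $\cP_i$ over $U_i$ and equivalences $\epsilon_i:\tra_{\cP_i}\to T|_{U_i}$. The composites $\epsilon_l^{-1}\circ\epsilon_i$ and the canonical modifications on triple intersections are descent data for the functors $\tra_{\cP_i}$. By the first part they lift, up to isomorphism, to descent data for the $\cP_i$. By (B2) these glue to an object $\cP$. By Lemma \ref{lem:glue} the $\epsilon_i$ glue to an equivalence $\tra_\cP\to T$.
\end{proof}

\section{Backwards compatibility}\label{sec:back}

In this section $V=\h$, so that $\Tor_V=\Tor$. The projection $\Lam(M)\to\cP_2(M)$ identifies $\Fun(\cP_2(M),\Tor)$ with a full sub-bicategory of the functors on $\Lam(M)$. This sub-bicategory is closed under equivalences.

\begin{theorem}\label{th:back}
Under this identification, $\Fun^\infty(\Lam(M),\Tor)=\mathrm{Trans}_\Gamma(M,\Tor)$, and $\tra$ is the 2-functor \eqref{eq:waldorf}.
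\end{theorem}

\begin{proof}
Since $V=\h$, all forms $\bar\omega$ and $\langle\omega,\omega'\rangle$ vanish. Hence the proof of Proposition \ref{prop:bigons} applies to every family over $[0,1]^2$ with fixed ends and of rank at most two. So $\tra_\cP$ factors through $\cP_2(M)$. For $\cI_{A,B}$, the cell $\varphi_\Sigma$ is the path-ordered exponential of $\tau_\Sigma(B)$. This is the surface-ordered exponential of \cite[Section 2.3.1]{SW11}, written with transport to the end point. Thus $T_{A,B}$ is the smooth 2-functor associated there to $(A,B)$.

Waldorf's transformations are also invariant under thin homotopies of bigons. They are compatible with vertical composition, compositors, restrictions and the $J_\gamma$, and they are surface-ordered exponentials for trivial bundles \cite[Sections 4.3--4.5, 5.1, 6.1]{W2}. These properties determine them. Indeed, the family \eqref{eq:cube} has rank at most two, so its diagonal is thin homotopic to a composite of whiskered bigons in trivializing open sets. Hence the two constructions agree.

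We recall the definition of $\mathrm{Trans}_\Gamma(M,\Tor)$ from \cite{SW13}. An object has to be locally equivalent to smooth 2-functors with values in $B\Gamma$. By the main theorem of \cite{SW11} these are the 2-functors $T_{A,B}$. All other conditions on objects, 1-morphisms and 2-morphisms concern descent data. They hold if certain pseudonatural transformations and modifications between 2-functors $T_{A,B}$ are locally induced by gauge transformations and smooth 2-morphisms; see \cite[Section 6.3]{W2}. By Proposition \ref{prop:morphisms} this is always the case. So $\mathrm{Trans}_\Gamma(M,\Tor)$ is the full sub-bicategory of the 2-functors that are locally equivalent to some $T_{A,B}$.

By Theorem \ref{th:equiv} every smooth functor belongs to it. Conversely, Lemma \ref{lem:glue} holds for all 2-functors on $\cP_2(M)$: smoothness was only used for the diagonal of \eqref{eq:cube}, which can now be replaced by an edge path. Therefore the second half of the proof of Theorem \ref{th:equiv} applies to every transport 2-functor. It shows that such a 2-functor is equivalent to some $\tra_\cP$, and hence is smooth.
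\end{proof}

\section{The range of surface transport}\label{sec:range}

\subsection{Existence}

Let $Z:=\ker\ts$, and let $G_Z$ be the closed normal subgroup of $G$ that acts trivially on $Z$. Its Lie algebra is
\[
\n=\{X\in\g\mid c_z(X)=0\text{ for all }z\in Z\}.
\]
Since $Z$ is central in $H$, we have $\ts_*\h\subseteq\n$. So condition (i) of Theorem \ref{B} says that $K_{\Omega^a}$ takes values in $\n$. By \eqref{eq:P}, every curving module satisfies $\partial V\subseteq\n$. This bound is attained.

\begin{proposition}\label{prop:module}
If $\ts(H)$ is closed, then there is a curving module with $\partial V=\n$.
\end{proposition}

\begin{proof}
The group $H$ acts on $V_0:=\h\oplus\n$ by $\Ad_{(h,1)}$, and $Z$ acts trivially. So $V_0$ is a smooth representation of $\ts(H)\cong H/Z$. The map $\partial_0(y,X):=\ts_*y+X$ is an equivariant surjection onto $\n$. By \eqref{eq:c} it satisfies \eqref{eq:P}. What is missing is an action of $G$.

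For a finite-dimensional representation $W$ of $\ts(H)$, let $I(W)$ be the space of smooth maps $f:G\to W$ that satisfy $f(g\,\ts(h))=\ts(h)^{-1}\cdot f(g)$ and have compact support modulo $\ts(H)$. The group $G$ acts on it smoothly by left translations. If $W$ is a $G$-module, then a left Haar measure on $G/\ts(H)$ gives an equivariant surjection
\[
\varepsilon:I(W)\to W,\qquad\varepsilon(f):=\int_{G/\ts(H)}g\cdot f(g)\,\dd g .
\]
We define
\[
V:=I(V_0)\big/\ker\big(\varepsilon:I(\h)\to\h\big)\quad\text{and}\quad\partial f:=\varepsilon(\partial_0\circ f).
\]
Then $V$ contains the submodule $I(\h)/\ker\varepsilon=\h$. The map $\partial$ is well-defined and equivariant, extends $\ts_*$, and has image $\n$. A splitting of the associated vector bundles shows that $V\cong\h\oplus C_c^\infty(G/\ts(H),\n)$ as locally convex spaces, so $V$ is complete. Finally, for $h\in H$ we have
\[
(\ts(h)\cdot f-f)(g)=\ts(\alpha(g^{-1},h))\cdot f(g)-f(g)=c_{\alpha(g^{-1},h)}(\partial_0f(g)).
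\]
This is an element of $I(\h)$. By \eqref{eq:c}, its image under $\varepsilon$ is $\int c_h(g\cdot\partial_0f(g))\,\dd g=c_h(\partial f)$. This is \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Propositions \ref{prop:module} and \ref{prop:B} show that (i) implies (ii). Theorem \ref{th:functor} shows that (ii) implies (iii).

Suppose $T$ is a surface transport, and choose a trivialization $\cI_A\to\cP$ over a ball. We pull the enlargement back to $B\Gamma$. Let $\gamma$ be a loop in the ball, and put $g:=\poe_A(\gamma)$. By (P2) and (P3), a contraction of $\gamma$ gives a cell $w:1\Rightarrow g$. An element $z\in Z$ is a pure cell $1\Rightarrow1$. The interchange law, applied in both orders, gives
\[
(g\cdot z)\bullet w=w\bullet z=(z\cdot g)\bullet w .
\]
Hence $\alpha(g,z)=z$, and so $g\in G_Z$. It follows that $g_p^*\bar\theta$ is $\n$-valued for every family $p$ in the ball with fixed ends. By \eqref{eq:variation}, $\tau_p(K_A)$ vanishes in the $G$-module $\g/\n$. Thus $K_A$ takes values in $\n$.
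\end{proof}

\begin{remark}
Closedness of $\ts(H)$ is only used to get from (i) to (ii), and there it cannot be dropped. Let $G=\mathbb T^2\times\R$ and $H=\R^2$. Let $\ts(x,z)=(\iota(x),0)$ for a dense one-parameter subgroup $\iota$ of $\mathbb T^2$, and let $\alpha((\vartheta,r),(x,z))=(x,z+rx)$. Then $\n=\g$. If $\partial v$ had $\R$-component $1$, then \eqref{eq:P} would give $\ts(x,0)\cdot v=v-(0,x)$. This is impossible, since the $\mathbb T^2$-orbit of $v$ is compact.
\end{remark}

\subsection{Failure of the interchange law}

\begin{proposition}\label{prop:nogo}
Suppose $\cP$ has a surface transport that factors through $\cP_2(M)$. Let $\cI_A\to\cP$ be a trivialization over a ball, let $\gamma$ be a loop in this ball, and put $g:=\poe_A(\gamma)$. If $h\in H$ satisfies $\ts(h)=g^n$ for some $n\ge1$, then $\alpha(g,h)=h$.
\end{proposition}

\begin{proof}
Let $w:1\Rightarrow g$ be as in the previous proof. It comes from $\cP_2(M)$, so it satisfies the interchange law with itself: $(w\cdot g)\bullet w=(g\cdot w)\bullet w$. Hence $w\cdot g=g\cdot w$, and by induction $w\cdot g^n=g^n\cdot w$. We regard $h$ as a pure cell $1\Rightarrow g^n$. Then
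\[
(g\cdot h)\bullet w=(w\cdot g^n)\bullet h=(g^n\cdot w)\bullet h=(h\cdot g)\bullet w .
\]
So $g\cdot h=h\cdot g$, which means $\alpha(g,h)=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The adjustment of Example \ref{ex:modules} (c) gives a curving module with $\partial V=\g$. So every connection has a surface transport, by Proposition \ref{prop:B} and Theorem \ref{th:functor}. Since $\ts_*=0$, the fake-curvature is $\dd\Omega^a$. If it vanishes, we can use $V=\h$ instead and apply Theorem \ref{th:back}.

Otherwise there is a trivialization over a ball with $\dd A\ne0$. The holonomies of the loops at one point form a non-trivial connected subgroup of $\R$, so one of them is $g=\frac12$. The element $h=(1,0)$ satisfies $\ts(h)=g+g$ and $\alpha(g,h)=(1,\frac12)\ne h$. By Proposition \ref{prop:nogo}, no surface transport factors through $\cP_2(M)$.
\end{proof}

For a general Lie 2-group, Proposition \ref{prop:nogo} gives only a necessary condition for the existence of a surface transport on $\cP_2(M)$.

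\appendix
\section{Appendix: Regular Lie 2-groups}\label{app}

Let $G$ and $H$ be regular Fr\'echet Lie groups. This means that equations $\dot gg^{-1}=X(t)$ have solutions that depend smoothly on $X$. Then $H\rtimes G$ is regular as well \cite[Section 38]{KM}. We now require of a curving module that the projection $j:V\to\h$ exists. This is clear for $V=\h$ and $V=V_\kappa$. The main example is the loop group model of the string 2-group, with the adjustment of \cite{RSW}.

We define $\Bun^\nabla$ and $\Bun^V$ as the stackifications of $\cC_\h$ and $\Con_V$, and we let $\Tor\simeq B\Gamma$ be their value on a point. Bundle gerbes with adjusted connection are defined in the same way in \cite{W3}.

\begin{theorem}
Theorems \ref{th:functor} and \ref{th:equiv} hold in this setting.
\end{theorem}

\begin{proof}
Apart from (B1), (B2) and (P1)--(P3), the proofs use only the projection $j$ and path-ordered exponentials in $G$, $H$ and $H\rtimes G$. In particular, their thin homotopy invariance and the triviality of flat holonomy on a square follow from \eqref{eq:variation}. So it suffices to verify these five statements.

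Statement (B2) and local triviality hold by definition. The 2-morphisms between gauge transformations already form sheaves, so stackification does not change them. Consider a 1-morphism between trivial bundles. By Lemma \ref{lem:alg}, its local presentations as a gauge transformation are the local sections of a principal $H$-bundle. Over a contractible manifold this bundle is trivial, since $H$ is regular. This proves (B1).

Let $A$ and $A'$ be 1-forms on an interval, and let $t$ be a point of it. We claim that evaluation at $t$ is an equivalence from $\mathrm{Hom}(A,A')$ in $\cC_\h$ to $\Gamma$. It is surjective on objects, since the differential equation for a 1-morphism $(f,0)$ can be solved with any value $f(t)$. Let $(f_1,\phi_1)$ and $(f_2,\phi_2)$ be given, and let $h\in H$ satisfy $\ts(h)f_1(t)=f_2(t)$. There is a unique ordinary gauge transformation from $(\phi_1,A')$ to $(\phi_2,A')$ with value $(h,1)$ at $t$. By uniqueness of solutions it has the form $(k,1)$, and $\ts(k)f_1=f_2$. This proves the claim. By gluing, for any two bundles $\mathcal Q$ and $\mathcal Q'$ with connection over a compact interval, the restriction
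\[
\mathrm{Hom}(\mathcal Q,\mathcal Q')\to\mathrm{Hom}(\mathcal Q_t,\mathcal Q_t')
\]
is an equivalence.

For a path $\gamma:x\to y$, the identity of $\cP_x$ therefore extends to a 1-morphism $E$ from the constant bundle with fibre $\cP_x$ to $\gamma^*\cP$. The extension is unique up to a unique 2-morphism. We set $F_\gamma:=E_1$. The compositors and the transformations $J_\gamma$ are obtained by comparing two extensions of the same 1-morphism. All compatibilities in (P1) and (P2) follow from the uniqueness.

For $\cI_A$ we can take $E=(\poe_A(\gamma[0,t]),0)$, and then the compositors are identities. For $(f,\phi):A\to A'$, let $k(t)$ be the $H$-component of $\poe_{(\phi,A')}(\gamma[0,t])$. It satisfies $k(0)=1$ and $c_k(\gamma^*A')-k^*\bar\theta=\gamma^*\phi$. Hence it is the comparison 2-morphism $E'\circ f(x)\Rightarrow\gamma^*(f,\phi)\circ E$. This proves (P3).
\end{proof}

\begin{thebibliography}{FMP11}
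\small
\bibitem[Bar91]{Bar} J.~W. Barrett, ``Holonomy and path structures in general relativity and Yang--Mills theory''. \emph{Int. J. Theor. Phys.} 30, 1991.
\bibitem[BKS21]{BKS} L.~Borsten, H.~Kim, and C.~Saemann, ``$EL_\infty$-algebras, generalized geometry, and tensor hierarchies''. arXiv:2106.00108.
\bibitem[BS04]{BS} J.~C. Baez and U.~Schreiber, ``Higher gauge theory: 2-connections on 2-bundles''. arXiv:hep-th/0412325.
\bibitem[FM15]{FM} J.~Faria Martins, ``Crossed modules of Hopf algebras and of associative algebras and two-dimensional holonomy''. arXiv:1503.05888.
\bibitem[FMP11]{FMP} J.~Faria Martins and R.~Picken, ``The fundamental Gray 3-groupoid of a smooth manifold and local 3-dimensional holonomy based on a 2-crossed module''. \emph{Differential Geom. Appl.} 29, 2011.
\bibitem[HW41]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}. Princeton Univ. Press, 1941.
\bibitem[KM97]{KM} A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global Analysis}. AMS, 1997.
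\bibitem[KS20]{KS} H.~Kim and C.~Saemann, ``Adjusted parallel transport for higher gauge theories''. \emph{J. Phys. A} 53, 2020. arXiv:1911.06390.
\bibitem[LW25]{LW} M.~Ludewig and K.~Waldorf, ``Classification of adjustments on central crossed modules''. arXiv:2510.19607.
\bibitem[MP02]{MP} M.~Mackaay and R.~Picken, ``Holonomy and parallel transport for abelian gerbes''. \emph{Adv. Math.} 170, 2002. arXiv:math/0007053.
\bibitem[NW13]{NW} T.~Nikolaus and K.~Waldorf, ``Four equivalent versions of non-abelian gerbes''. \emph{Pacific J. Math.} 264, 2013. arXiv:1103.4815.
\bibitem[PR97]{PR} J.~Power and E.~Robinson, ``Premonoidal categories and notions of computation''. \emph{Math. Structures Comput. Sci.} 7, 1997.
\bibitem[RSW22]{RSW} D.~Rist, C.~Saemann, and M.~Wolf, ``Explicit non-abelian gerbes with connections''. arXiv:2203.00092.
\bibitem[Sar65]{Sard} A.~Sard, ``Hausdorff measure of critical images on Banach manifolds''. \emph{Amer. J. Math.} 87, 1965.
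\bibitem[SW09]{SW09} U.~Schreiber and K.~Waldorf, ``Parallel transport and functors''. \emph{J. Homotopy Relat. Struct.} 4, 2009. arXiv:0705.0452.
\bibitem[SW11]{SW11} U.~Schreiber and K.~Waldorf, ``Smooth functors vs. differential forms''. \emph{Homology Homotopy Appl.} 13, 2011. arXiv:0802.0663.
\bibitem[SW13]{SW13} U.~Schreiber and K.~Waldorf, ``Connections on non-abelian gerbes and their holonomy''. \emph{Theory Appl. Categ.} 28, 2013. arXiv:0808.1923.
\bibitem[Voo18]{Voo} R.~Voorhaar, ``Parallel 2-transport and 2-group torsors''. arXiv:1811.10060.
\bibitem[Wal16]{W1} K.~Waldorf, ``A global perspective to connections on principal 2-bundles''. \emph{Forum Math.} 30, 2018. arXiv:1608.00401.
\bibitem[Wal17]{W2} K.~Waldorf, ``Parallel transport in principal 2-bundles''. \emph{High. Struct.} 2, 2018. arXiv:1704.08542.
\bibitem[Wal26]{W3} K.~Waldorf, ``Adjusted connections on non-abelian bundle gerbes''. arXiv:2604.24513.
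\end{thebibliography}

\end{document}
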